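\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}
\centerline{\large\bf A short proof of the birth of the Lorenz attractor}
\centerline{\large\bf in the extended Lorenz model}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ovsyannikov and Turaev proved that the extended Lorenz model has a homoclinic butterfly with zero saddle value,
and that an orientable Lorenz attractor is born from it. We give a short proof of their theorem. In coordinates
which linearise the saddle, the separatrix value is a product of two factors, and each factor is the integral of a
positive function. The proof needs no formula for the homoclinic solution and no perturbation series, and none of
the integrals has to be evaluated.
\end{abstract}

\section{Introduction}

This paper concerns the extended Lorenz model
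\begin{equation}\label{sys}
\begin{array}{l}
\dot X = Y, \\
\dot Y = X - \lambda Y - X Z - X^3, \\
\dot Z = - \alpha Z + \beta X^2,
\end{array}
\end{equation}
which serves as a normal form for several bifurcations of codimension three \cite{SST}. For the classical Lorenz
equations \cite{Tu} and for the Shimizu--Morioka system \cite{CTZ}, the existence of a Lorenz attractor was
established with computer assistance. For system (\ref{sys}), Ovsyannikov and Turaev \cite[Theorem 1]{OT} obtained
the following result analytically.

\begin{thm}\label{main}
Let $\beta>0$ be small enough. Then there are values $\alpha(\beta)$, $\lambda(\beta)$ at which the origin is a
saddle of $(\ref{sys})$ with zero saddle value whose unstable separatrices form a homoclinic butterfly. Moreover,
the $(\alpha,\lambda)$-plane contains a connected open set $V_{LA}(\beta)$, with
$(\alpha(\beta),\lambda(\beta))$ in its closure, on which the system has an orientable Lorenz attractor.
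\end{thm}

The positivity of $\beta$ is implicit in \cite{OT}, and it is necessary (see the end of \S~\ref{loop}).

The proof in \cite{OT} rests on a criterion of Shilnikov \cite{Sh}, which had been proved by Robinson \cite{Ro}
under an extra condition on the eigenvalues and is proved in \cite{OT} without it. The main task is to show that
the separatrix value $A$ of the loops satisfies $0<A<2$. This is delicate because $A=0$ in the integrable limit
$\beta=0$. Ovsyannikov and Turaev compute the first-order correction to the loop, substitute it into the equations
for the evolution of areas, solve these to first order, and evaluate three integrals in order to find the sign of
their sum.

We avoid these computations by writing $A=bc$. Here $c$ is the height at which the loop comes back to the saddle,
and $b$ measures how the returning orbit responds to a vertical displacement of the departing one. Only $c$
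vanishes at $\beta=0$, and the third equation of (\ref{sys}) shows at once that $c>0$ for $\beta>0$. The sign of
$b$ can therefore be found at $\beta=0$, where it follows from the energy balance. To pass to this limit we need
coordinates that remain regular when the two stable eigenvalues collide. A $C^1$ linearisation provides them, and
it also makes the Poincar\'e map explicit.

The tools are classical. The linearisation is a case of Hartman's theorem \cite{Ha}; Newhouse \cite{Ne} added the
dependence on parameters and used it to simplify other results of Shilnikov. That the separatrix value vanishes at
an orbit flip ($c=0$) and at an inclination flip ($b=0$) is well known, see \cite{HS}, and see \cite{GH} for Lorenz
attractors near such flips. The energy balance is Melnikov's method \cite{Me}. A related Lyapunov function was used
by Leonov and coauthors to find homoclinic loops in (\ref{sys}) without any smallness assumption, see \cite{LMKM}
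and the references there. Our verification of the hyperbolicity conditions follows the scheme of \cite{OT}, but no
result of \cite{OT} is used.

In \S~\ref{crit} we recall the definition of the Lorenz attractor and prove the cases of Hartman's theorem and of
Shilnikov's criterion that we need. Theorem~\ref{main} is proved in \S~\ref{proof}.

\section{Birth of the Lorenz attractor from a butterfly}\label{crit}

We write $P=(\alpha,\lambda,\beta)$ and always take $P$ close to $P_0=(1,0,0)$. The flow $\phi_t$ of (\ref{sys})
commutes with $R:(X,Y,Z)\mapsto(-X,-Y,Z)$. The origin $O$ is a saddle with eigenvalues
$$\gamma,\quad -1/\gamma,\quad -\alpha,\qquad\mbox{where}\quad \gamma>0,\quad \lambda=1/\gamma-\gamma .$$
Its unstable separatrices are denoted by $\Gamma_+$ (leaving into $X>0$) and $\Gamma_-=R\Gamma_+$. Put
$$\nu=\alpha/\gamma,\qquad \varepsilon=1-\nu .$$
When $\alpha<1/\gamma$, the leading stable eigenvalue is $-\alpha$ and the saddle value is
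$\gamma-\alpha=\gamma\varepsilon$.

As in \cite{OT}, the Lorenz attractor is understood in the sense of Afraimovich, Bykov and Shilnikov \cite{ABS}.
Let the saddle value be positive. Let $D$ be a rectangle on a cross-section, with coordinates $(u,v)$, whose middle
line $u=0$ lies in $W^s_{loc}(O)$. Suppose that the Poincar\'e map $T=(f,g)$ takes $D\setminus\{u=0\}$ into the
interior of $D$, and that
\begin{equation}\label{asym}
T(u,v)=M_\pm\pm(A_\pm,B_\pm)\,|u|^\nu+o(|u|^\nu)\qquad\mbox{as } u\to\pm0,
\end{equation}
where $M_\pm\in\Gamma_\pm$ and $A_\pm\neq0$. Suppose also that, in the supremum norm,
\begin{equation}\label{abs}
\|1/f_u\|<1,\quad \|g_v\|<1,\quad
\|g_u/f_u\|\,\|f_v\|<(1-\|1/f_u\|)(1-\|g_v\|).
\end{equation}
Then the system is said to have a {\em Lorenz attractor}, which is {\em orientable} if $A_\pm>0$. By \cite{ABS},
the attractor is a transitive two-dimensional invariant set which contains $O$ and $\Gamma_\pm$ and in which saddle
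periodic orbits are dense.

\begin{lem}\label{lin}
For $P$ near $P_0$ there is a $C^1$ chart $(u,v,w)\in Q=(-3,3)^3$ centred at $O$, depending continuously on $P$ in
the $C^1$ topology, in which $R(u,v,w)=(-u,-v,w)$ and the system is
\begin{equation}\label{linear}
\dot u=\gamma u,\qquad \dot v=-v/\gamma,\qquad \dot w=-\alpha w .
\end{equation}
The linear part of $(u,v,w)$ at $O$ is $K(X/\gamma+Y,\ \gamma X-Y,\ Z)$, where $K>0$ is a constant.
\end{lem}

{\bf Proof.} Start from the coordinates $(u,v,w)=(X/\gamma+Y,\gamma X-Y,Z)$, and write $s=(v,w)$, $p=(u,s)$,
$\Lambda={\rm diag}(1/\gamma,\alpha)$. Straighten the local stable and unstable manifolds, which are analytic in
$(p,P)$. On these manifolds the flow is linearised by Poincar\'e's analytic substitutions
$s\mapsto\lim_{t\to+\infty}e^{\Lambda t}s(t)$ and $u\mapsto\lim_{t\to-\infty}e^{-\gamma t}u(t)$. (The limits are
uniform in a complex neighbourhood, since all eigenvalues are close to $1$ in modulus.) The nonlinear terms now
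vanish both at $u=0$ and at $s=0$, so
$$\dot u=\gamma u+G_1(p)q,\qquad \dot s=-\Lambda s+G_2(p)q,\qquad\mbox{where } q=us\in\mathbb R^2 .$$
Multiply $p$ by a large constant $K$, and then multiply $G=(G_1,G_2)$ by a fixed $R$-invariant bump function equal
to $1$ on $[-4,4]^3$. Then $G$ has compact support and $\|G\|_{C^1}=O(1/K)$. Note that
$$\dot q=B(p)q,\qquad B=(\gamma+G_1s)I-\Lambda+uG_2 .$$

Let $p_t=(u_t,s_t)$ be the solution starting at $p\in[-4,4]^3$, let $q_t=u_ts_t$, and let a prime denote the
derivative with respect to $p$. Put $\delta=1/10$. For large $K$ and $P$ near $P_0$ we have $\|B\|\le\delta$ and
$\|p_t'\|\le e^{(1+\delta)|t|}$. Also, $s_t$ decays in forward time and $u_t$ decays in backward time, both at a
rate of at least $1-\delta$. Hence, with constants $C$ independent of $K$ and $P$,
$$|q_t|\,\|p_t'\|\le Ce^{2\delta|t|}\qquad\mbox{whenever } p_t\in{\rm supp}\,G .$$
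As $B$ is constant outside ${\rm supp}\,G$, differentiating $\dot q=Bq$ gives
$\|\dot q_t'\|\le\delta\|q_t'\|+Ce^{2\delta|t|}$, and so $\|q_t'\|\le Ce^{2\delta|t|}$. The $C^1$ norm of
$p\mapsto G(p_t)q_t$ is therefore at most $CK^{-1}e^{2\delta|t|}$. It follows that the limits
\begin{equation}\label{hat}
\begin{aligned}
\hat u&=\lim_{t\to+\infty}e^{-\gamma t}u_t=u+\int_0^{+\infty}e^{-\gamma t}G_1(p_t)q_t\,dt,\\
\hat s&=\lim_{t\to-\infty}e^{\Lambda t}s_t=s-\int_{-\infty}^0e^{\Lambda t}G_2(p_t)q_t\,dt
\end{aligned}
\end{equation}
exist in $C^1$, uniformly in $P$. The map $p\mapsto(\hat u,\hat s)$ is tangent to the identity at $O$ and is
$O(1/K)$-close to it in $C^1$, so it is a chart covering $Q$. By their definition as limits, $\hat u$ and $\hat s$
obey (\ref{linear}). Every step commutes with $R$. $\Box$
\medskip

In this chart $\Gamma_+$ leaves the saddle through the point $N=(1,0,0)$. We make three assumptions about a
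parameter value $P_*$.
\medskip

\noindent{\bf (i) Butterfly with zero saddle value.} At $P_*$ we have $\alpha=\gamma<1$, and $\Gamma_+$ returns to
$Q$ at a point $M=\phi_\tau(N)=(0,1,c)$ with $c>0$.

By (\ref{linear}) and the symmetry, both separatrices then tend to $O$ tangent to the positive half of the leading
axis $w$, that is, they form a homoclinic butterfly.
\medskip

\noindent{\bf (ii) Unfolding.} With $\beta$ fixed, $(m,\varepsilon)$ are local coordinates on the
$(\alpha,\lambda)$-plane near $P_*$, where $m$ is a splitting parameter.

By a {\em splitting parameter} we mean a function $m(P)$ such that the returning separatrix $\Gamma_+$ meets a
cross-section in $Q$ at a point with $u=-\kappa m$, where $\kappa$ stays between two positive constants. Since
$\dot u=\gamma u$, the choice of the cross-section is immaterial.
\medskip

\noindent{\bf (iii) Separatrix value.} At $P_*$ we have $0<A<1$, where
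\begin{equation}\label{Abc}
A=bc,\qquad b=\frac{\partial(u\circ\phi_\tau)}{\partial w}(N).
\end{equation}

\begin{thm}\label{shil}
Assume {\rm (i)--(iii)}. For small $m_0>0$ the set
$$V=\left\{0<m<m_0,\quad 5/4<Am^{-\varepsilon}<4/3\right\}$$
is open and connected, its closure contains $P_*$, and at each of its points system $(\ref{sys})$ has an
orientable Lorenz attractor.
\end{thm}

{\bf Proof.} The set $V$ is the strip between the graphs $\varepsilon=\ln\frac{5}{4A}\big/|\ln m|$ and
$\varepsilon=\ln\frac{4}{3A}\big/|\ln m|$. Thus it is open and connected, lies in $\varepsilon>0$, and shrinks to
$P_*$ as $m_0\to0$. The estimates below are uniform as $m\to0$ in $V$.

Take the cross-section $\Pi=\{w=c\}$, with $c$ as in (i). The orbits near $\Gamma_+$ define a map
$F=(F_1,F_2):(v,w)\mapsto(u,v)$ from a neighbourhood of $N$ in $\{u=1\}$ to a neighbourhood of $M$ in $\Pi$. It is
$C^1$ and depends continuously on $P$ in the $C^1$ topology. At $P_*$ we have $\partial_wF_1(0,0)=b$, because
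$\dot u=0$ at $M$. Put $\mu=-F_1(0,0)$. By (ii), $\mu>0$ and $(2\mu)^{-\varepsilon}=(1+o(1))m^{-\varepsilon}$. Let
$$D=\{|u|\le2\mu,\ |v|\le2\}\subset\Pi .$$
By symmetry it is enough to consider $u>0$. Solving (\ref{linear}) we find
\begin{equation}\label{T}
T(u,v)=F(vu^\rho,\ cu^\nu),\qquad \rho=1/\gamma^2 .
\end{equation}
This is the first return to $D$ when $m$ is small, since at $P_*$ each loop meets the segment $\Pi\cap\{u=0\}$ only
once. The exponent $\rho$ stays above a constant greater than $1$. Hence (\ref{T}) gives (\ref{asym}) with
$A_\pm=c\,\partial_wF_1(0,0)=A+o(1)>0$, and on $D$ it gives
$$f_u=(A+o(1))\,u^{-\varepsilon},\qquad g_u=O(u^{-\varepsilon}),\qquad f_v=o(1),\qquad g_v=o(1).$$
In particular $f_u\ge5/4+o(1)$ and $g_u/f_u=O(1)$, so (\ref{abs}) holds. Finally, $g=1+o(1)$, and integration of
$f_u$ yields
$$-\mu<f\le-\mu+(A+o(1))(2\mu)^{1-\varepsilon}\le(5/3+o(1))\,\mu .$$
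So the image of $T$ lies in the interior of $D$. $\Box$
\medskip

\noindent{\bf Remark.} Conditions (\ref{abs}) involve only first derivatives, so a $C^1$ chart suffices. They also
hold on an analytic cross-section with analytic coordinates. Indeed, the second derivatives of $p_t$ grow at most
exponentially, so by interpolation the integrals (\ref{hat}) converge in $C^{1+\theta}$ for some $\theta>0$,
uniformly in $P$. Take the plane $w=c$ in the analytic coordinates preceding (\ref{hat}), and let $\Psi$ be its
projection to $\Pi$ along the orbits. On the line $u=0$ the map $\Psi$ is the identity and
$\partial_u\Psi_1=1+O(1/K)$; near this line $\partial_v\Psi_1=O(|u|^\theta)$. If $T$ is replaced by
$\Psi^{-1}T\Psi$, then $f_v$ and $g_v$ are $O(|u|^{\theta-\varepsilon})=o(1)$, the ratio $g_u/f_u$ stays bounded,
and $\mu$ and $f_u$ are multiplied by factors $1+O(1/K)+o(1)$. For large $K$ the conclusions are unaffected.

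\section{The extended Lorenz model at small $\beta$}\label{proof}

It remains to verify (i)--(iii). We use the energy
$$E=\tfrac12Y^2-\tfrac12X^2+\tfrac14X^4+\tfrac12X^2Z,$$
whose derivative along the solutions of (\ref{sys}) is
\begin{equation}\label{energy}
\dot E=-\lambda Y^2+\tfrac12X^2\dot Z .
\end{equation}

\subsection{The homoclinic loops}\label{loop}

At $P_0$ the separatrices lie in the invariant plane $Z=0$. There $E$ is conserved and its zero level is a
figure-eight, so $\Gamma_+$ is a homoclinic loop.

Fix a small $h>0$. For $P$ near $P_0$, the separatrix $\Gamma_+$ crosses the plane $X=h$ on its way back at a point
$p^u=(h,Y^u,Z^u)$. Since $W^s_{loc}(O)$ is a graph over the $(X,Z)$-plane, it contains exactly one point of the
form $p^s=(h,Y^s,Z^u)$. Both $Y^u$ and $Y^s$ are negative and depend smoothly on $P$. We have $u(p^s)=0$, and
$\partial u/\partial Y$ is close to $K$ near $O$. Therefore
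$$m=Y^s-Y^u$$
is a smooth splitting parameter.

If $\beta=0$, then $Z\equiv0$ on the backward orbit of $p^u$ and on the forward orbit of $p^s$. Integrating
(\ref{energy}) over these two half-orbits, we get
$$\tfrac12|Y^u+Y^s|\,m=E(p^u)-E(p^s)=-\lambda\int Y^2dt .$$
The integral is bounded away from zero, so $\partial m/\partial\alpha=0$ and $\partial m/\partial\lambda<0$ at
$P_0$. Since $\partial\varepsilon/\partial\alpha=-1$ there, $(m,\varepsilon,\beta)$ are smooth coordinates near
$P_0$. The equations $m=\varepsilon=0$ thus define a smooth curve
$$P_*(\beta)=(\alpha(\beta),\lambda(\beta),\beta),\qquad P_*(0)=P_0 .$$
On this curve $\Gamma_\pm$ are homoclinic loops, $\alpha=\gamma$, and (ii) holds.

Now let $\beta\ne0$. Integrate (\ref{energy}) over a loop and substitute $X^2=(\dot Z+\alpha Z)/\beta$. Since
$\int Z\dot Z\,dt=0$, we obtain
\begin{equation}\label{sign}
\lambda\int_{-\infty}^{+\infty}Y^2dt=\frac1{2\beta}\int_{-\infty}^{+\infty}\dot Z^2dt .
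\end{equation}
Both integrals are positive. So $\beta>0$ implies $\lambda>0$, that is, $\gamma<1$.

This also explains the restriction $\beta>0$ in Theorem~\ref{main}. If $\beta<0<\alpha$, then by (\ref{sign}) any
loop to $O$ forces $\gamma>1$, and the saddle value is at least $\gamma-1/\gamma>0$. If $\beta=0$, the loops lie in
the plane $Z=0$ and enter $O$ from opposite sides.

\subsection{The two factors of the separatrix value}

At $P_0$ the loop $\Gamma_+$ enters $O$ tangent to the positive $v$-semiaxis. The two stable eigenvalues are equal,
so the orbits of (\ref{linear}) in $u=0$ are rays, and the loop passes through $(0,1,0)$. It crosses $v=1$
transversely there. Hence, at $P_*(\beta)$, the loop passes through a point $M=\phi_\tau(N)=(0,1,c)$. By
Lemma~\ref{lin}, the numbers $\tau$, $c$ and the number $b$ from (\ref{Abc}) are continuous in $\beta$, including
at $\beta=0$, where $c=0$.

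\begin{lem}\label{signs}
We have $c>0$ for small $\beta>0$, and $b>0$ at $\beta=0$.
\end{lem}

{\bf Proof.} Let $\beta>0$, and let the loop pass through $M$ at $t=0$. For $t\ge0$ it is given by
$(u,v,w)=(0,e^{-t/\gamma},ce^{-\alpha t})$. Since $\alpha<1/\gamma$ and $KZ=w+o(|v|+|w|)$ along it,
$Ke^{\alpha t}Z\to c$ as $t\to+\infty$. The third equation of (\ref{sys}) says that
$\frac{d}{dt}(e^{\alpha t}Z)=\beta e^{\alpha t}X^2$. Hence
\begin{equation}\label{c}
c=K\beta\int_{-\infty}^{+\infty}e^{\alpha t}X^2\,dt>0 .
\end{equation}

Now let $P=P_0$ and $p(t)=\phi_t(N)$. Let $\xi(t)$ be the solution of the variational equation along $p(t)$ with
$\xi(0)=\partial/\partial w$. By (\ref{linear}) and (\ref{Abc}), in the chart we have
$$
\begin{array}{lll}
p=(e^t,0,0), & \xi=(0,0,e^{-t}) & \mbox{for } t\le0,\\[2pt]
p=(0,e^{\tau-t},0),\quad & \xi=(be^{t-\tau},0,0)+O(e^{-t})\quad & \mbox{for } t\ge\tau .
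\end{array}
$$
The quadratic part of $E$ is $-\frac12(X+Y)(X-Y)$, so
$$dE=-\frac{v\,du+u\,dv}{2K^2}+o(|p|).$$
Therefore $dE(\xi(t))$ tends to $0$ as $t\to-\infty$, and to $-b/(2K^2)$ as $t\to+\infty$.

At $P_0$ we have $\dot Z=-Z$, so the $Z$-component of $\xi$ is a multiple of $e^{-t}$; letting $t\to-\infty$ we see
that it equals $e^{-t}/K$. Identity (\ref{energy}) becomes $\dot E=-\frac12X^2Z$, and $Z=0$ on the loop. Its
variation is thus
$$\frac{d}{dt}\,dE(\xi)=-\frac{1}{2K}\,e^{-t}X^2 .$$
Integrating over all $t$, we obtain
\begin{equation}\label{b}
b=K\int_{-\infty}^{+\infty}e^{-t}X^2\,dt>0 ,
\end{equation}
as required. $\Box$
\medskip

By continuity, $b>0$ for all small $\beta>0$. So $A=bc$ is positive, and it tends to zero with $\beta$. Thus
(i)--(iii) hold at $P_*(\beta)$ for all small $\beta>0$, and Theorem~\ref{shil} provides the set $V_{LA}(\beta)=V$.
This completes the proof of Theorem~\ref{main}. $\Box$
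\medskip

Although the proof does not need the value of $A$, it offers a check. At $P_0$ the loop is a time shift of
$X=\sqrt2/\cosh t$. The shift is fixed by $2KX\sim e^{t}$ as $t\to-\infty$ in (\ref{b}), and by $2KX\sim e^{-t}$ as
$t\to+\infty$ in (\ref{c}). Both $b$ and $c/\beta$ then tend to $\pi/(2\sqrt2)$, so $A\sim\pi^2\beta/8$ as
$\beta\to0$. This agrees with the asymptotics computed in \cite{OT}.

\end{document}
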